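\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cD{\mathcal{D}}
\def\ls{\lesssim}

\title[End-line restriction estimates]{An end-line restriction estimate for all smooth surfaces with negative Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fourier extension operator of every compact smooth surface in $\R^3$ with negative Gaussian curvature is bounded from $L^q$ to $L^p$ on the scaling line $p=2q'$ when $p>11/3$. No finite type condition is imposed.
\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be a smooth real function defined near $[-1,1]^2$. The extension operator of its graph is
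\[
E_hf(x,y,t)=\int f(\xi,\eta)\,e\big(x\xi+y\eta+th(\xi,\eta)\big)\,d\xi d\eta,
\qquad e(s)=e^{2\pi is}.
\]
Suppose that $\det D^2h$ does not vanish. Stein's restriction conjecture predicts that
\begin{equation}\label{ext}
\|E_hf\|_{L^p(\R^3)}\le C_{h,p,q}\|f\|_{L^q([-1,1]^2)}
\end{equation}
exactly when $p>3$ and $p\ge 2q'$. The estimates on the \emph{end-line} $p=2q'$ imply all the others, and they are the only scale-invariant ones. The Stein--Tomas theorem \cite{St} gives \eqref{ext} on the end-line for $p\geq4$.

For positive curvature, the exponent $p>3$ was recently reached in a manuscript of OpenAI \cite{OA}. See Chung \cite{Ch} for the end-line on the sphere.

For negative curvature, the model is the hyperbolic paraboloid $h=\xi\eta$. Lee \cite{Le} and Vargas \cite{Va} treated $p>10/3$ off the end-line, and Stovall \cite{Sto} reached the end-line for $p>3.25$. Demeter and Wu \cite{DW} lowered the exponent to $22/7$, and Temur \cite{Te} has deduced the full conjecture for this surface from their work and that of OpenAI.

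For general negatively curved surfaces, Guo and Oh \cite{GO} and Buschenhenke, M\"uller and Vargas \cite{BMV} proved \eqref{ext} for $p>3.25$ and $p>2q'$. Guo, Liu and Xi \cite{GLX} extended this to $p>22/7$. The work closest to ours is that of Craig and Stovall \cite{CS}, who reached the end-line for $p>22/7$ under a finite type hypothesis. Their hypothesis admits all analytic surfaces, but excludes for instance $h=\xi\eta+e^{-1/\eta^2}\sin(1/\eta)$. To our knowledge, the Stein--Tomas theorem has remained the best end-line estimate valid for all smooth surfaces. We improve it.

\begin{thm}\label{main}
Let $h$ be smooth with $\det D^2h<0$ on $[-1,1]^2$. Then \eqref{ext} holds whenever $p>11/3$ and $p\geq2q'$.
\end{thm}

This does not settle the conjecture: for general smooth surfaces the part $3<p\le11/3$ of the end-line stays open. The following consequence shows what separates smooth surfaces from those of finite type.

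\begin{cor}\label{rough}
Let $p=2q'>11/3$. There is a constant $C_p$ such that, for every measurable $g:\R\to\R$ and every $f\in L^1\cap L^q(\R^2)$,
\[
\|E_{\xi\eta+g(\eta)}f\|_{L^p(\R^3)}\le C_p\|f\|_{L^q(\R^2)}.
\]
\end{cor}

The proof of the corollary shows that any end-line estimate for all smooth surfaces forces the same estimate for these rough surfaces. Indeed, the scaling $\xi\mapsto a\xi$ preserves the end-line, and it magnifies a flat perturbation until it becomes arbitrary. The graph of $\xi\eta+g(\eta)$ need not have a tangent plane anywhere, so the usual wave packet decomposition is unavailable.

Let us describe the new argument in this example. Write $G_\eta$ for the inverse Fourier transform of $f$ in $\xi$. Then
\[
Ef(x,y,t)=\int G_\eta(x+t\eta)\,e(y\eta+tg(\eta))\,d\eta,
\]
and $\|Ef\|_4^4$ is an average of four-linear forms in the $G_\eta$, in which $g$ only contributes a character in $t$. One application of Cauchy--Schwarz removes that character. What remains is a product of three ambiguity functions, related by diagonal matrices. As the parameters $\eta$ vary, the logarithms of these matrices trace out curves of nonzero curvature, and averaging along the curves gives a power gain (Proposition \ref{low}). The gain applies to the part of $G_\eta$ of small amplitude. The part of large amplitude lives on few strips of the $(x,t)$-plane and is handled by transversality (Proposition \ref{model}). A general surface is reduced to a model of this kind with no loss in the exponent.

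Several ingredients are borrowed. The Whitney decomposition is from Tao, Vargas and Vega \cite{TVV}, and the summation by fiber lengths follows Vargas \cite{Va} and Stovall \cite{Sto}. The localization and sparse decomposition adapt arguments of Bourgain \cite{Bo} and Tao \cite{Ta}. We use Kaufman's projection argument \cite{Ka} and an $L^2$ bound for curve averages in the spirit of Mattila \cite{Ma}. Passing to multiplicative derivatives is the device of Gowers \cite{Go}; compare the smoothing inequality in \cite{CDR}. Of the recent restriction theorems above we use only the following one.

\begin{thm}[{\cite[Theorem 1.1]{GO}}]\label{off}
If $h$ is smooth with $\det D^2h<0$ on $[-1,1]^2$, then \eqref{ext} holds for $p>3.25$ and $p>2q'$.
\end{thm}

{\bf Notation:} We write $\zeta=(\xi,\eta)$, $E=E_h$ and $f_A=f1_A$. The \emph{fiber} of $\Omega\subset\R^2$ over $\eta$ is $\{\xi:(\xi,\eta)\in\Omega\}$. The symbol $O_{C^k}(\delta)$ denotes a function with $C^k$ norm $O(\delta)$. We write $A\simeq B$ for $A\ls B\ls A$, and $2Q$ for the concentric double of $Q$. Throughout, $\epsilon_0$ is a sufficiently small absolute constant.

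\section{Reduction to thin sets}

We call $(h,Q_1,Q_2)$ a \emph{standard triple} if $h=\xi\eta+\rho$ with $\rho$ smooth and $\|\rho\|_{C^{10}(\R^2)}\le\epsilon_0$, and
\[
Q_1=[-1,1]^2,\qquad Q_2=(c_1,c_2)+Q_1,\qquad |c_1|\le300,\quad 90\le|c_2|\le300.
\]
Theorem \ref{main} will be deduced from a bilinear estimate for sets of very small measure.

\begin{thm}\label{thin}
For every $\epsilon>0$ there is $C_\epsilon$ with the following property. Let $(h,Q_1,Q_2)$ be a standard triple, $N\geq2$ and $0<\omega\le N^{-C_\epsilon}$. If $|f_j|\le1_{\Omega_j}$, where $\Omega_j\subset Q_j$ and $|\Omega_j|\le\omega$, then
\begin{equation}\label{level}
\big|\{|Ef_1Ef_2|>\omega^2/N\}\big|\ls_\epsilon N^{11/6+\epsilon}\omega^{-2}.
\end{equation}
\end{thm}

We will often use the classical $L^2$ bound. Put
\[
\Phi(\zeta_1,\zeta_2,z)=h(\zeta_1+z)-h(\zeta_1)-h(\zeta_2+z)+h(\zeta_2).
\]

\begin{lem}\label{L2}
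Let $\tau_1,\tau_2$ be axis-parallel rectangles such that $|\partial_\xi h(\zeta_1)-\partial_\xi h(\zeta_2)|\geq d$ on $\tau_1\times\tau_2$. Given $\zeta_j\in\tau_j$ and $b\in\R$, there is at most one $z=(\sigma,b)$ with $\zeta_j+z\in\tau_j$ for $j=1,2$ and $\Phi=0$. If $|f_j|\le1_{\Omega_j}$ and $\Omega_j\subset\tau_j$, then
\begin{equation}\label{L2a}
\|Ef_1Ef_2\|_2^2\le \frac1d\int_{\Omega_1\times\Omega_2}\big|\{b:\zeta_1+z\in\Omega_1,\ \zeta_2+z\in\Omega_2\}\big|\,d\zeta_1d\zeta_2 .
\end{equation}
In particular, if $\Omega_1$ or $\Omega_2$ lies in $\R\times H$, then
\begin{equation}\label{L2b}
\|Ef_1Ef_2\|_2^2\le d^{-1}|H||\Omega_1||\Omega_2|.
\end{equation}
\end{lem}

\begin{proof}
By Plancherel's theorem, $\|Ef_1\overline{Ef_2}\|_2^2$ equals
\[
\int f_1(\zeta_1)\overline{f_2(\zeta_2)f_1(\zeta_1+z)}f_2(\zeta_2+z)\,\delta(\Phi)\,d\zeta_1d\zeta_2dz.
\]
The admissible $\sigma$ form an interval on which $|\partial_\sigma\Phi|\geq d$. Integrate in $\sigma$.
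\end{proof}

\subsection*{Proof of Theorem \ref{main} assuming Theorem \ref{thin}}
By the Stein--Tomas theorem, H\"older's inequality and real interpolation along the end-line (where $q<p$), it is enough to show that
\begin{equation}\label{goal}
\|(Ef)^2\|_s\ls|\Omega|^{2-2/s}\qquad\text{if }|f|\le1_\Omega\text{ and }11/6<s<2.
\end{equation}
After a finite partition and affine changes of variables, $h=\xi\eta+O(|\zeta|^3)$ and $\Omega\subset[-r_0,r_0]^2$, with $r_0$ small. Constants in this proof may depend on $h$ and $s$.

For almost every $(\zeta,\zeta')$ there is a largest dyadic $r$ such that the dyadic squares $\tau\ni\zeta$, $\tau'\ni\zeta'$ of side $r$ have $\ell^\infty$ distance at least $100r$. This distance is at most $202r$. Thus $(Ef)^2=\sum Ef_\tau Ef_{\tau'}$, summed over these pairs. By the symmetry between $\xi$ and $\eta$, we need only treat the pairs whose $\eta$-sides are $100r$-separated. Let $g_k$ be the sum over such pairs with $r=2^{-k}$.

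\subsubsection*{Step 1. One pair}
Let $|f_j|\le1_{\Omega_j}$ with $\Omega_1\subset\tau$, $\Omega_2\subset\tau'$, and put $\omega_0=\max_j|\Omega_j|$. We claim that
\begin{equation}\label{pair}
\|Ef_1Ef_2\|_s\ls\omega_0^{2-2/s},\qquad 11/6<s\le2.
\end{equation}
Since $|Ef_1Ef_2|\le\omega_0^2$, it suffices to prove \eqref{level} with $\omega_0$ in place of $\omega$ for all $N\geq2$, and to sum over dyadic $N$.

Let $c$ be the center of $\tau$. Choose $L=I+O(r_0)$ so that $L^TD^2h(c)L$ is the Hessian of $\xi\eta$. Replace $h$ by $r^{-2}h(c+rL\zeta)$, remove its affine part, and cut off the remainder far from the supports. This produces a standard triple with $\|\rho\|_{C^{10}}\ls r$. The bound \eqref{level} is invariant under this change, and $\omega_0$ becomes $\omega\simeq r^{-2}\omega_0\ls1$.

Put $D=\omega N^{C_\epsilon}$. If $D\le1$, apply Theorem \ref{thin}. If $D>1$ and $rD^9$ is smaller than a suitable constant, replace $h$ by $D^{-1}h(D\xi,\eta)$ and $f_j$ by $f_j(D\xi,\eta)$. The triple stays standard, \eqref{level} is again invariant, and $\omega$ becomes $N^{-C_\epsilon}$. So Theorem \ref{thin} applies.

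In the remaining case $\omega_0\gtrsim N^{-19C_\epsilon}$. Apply Theorem \ref{off} to the original phase, with $p=11/3$ and $1/q=1-2/p-\delta$. It gives
\[
|\{|Ef_j|>\omega_0N^{-1/2}\}|\ls_\delta N^{11/6}\omega_0^{-2-p\delta},
\]
which suffices when $\delta$ is small. This proves \eqref{pair}.

\subsubsection*{Step 2. One scale}
Let $l(\eta)$ be the measure of the fiber of $\Omega$, and let $l^*$ be its decreasing rearrangement. For $i\geq0$ put
\[
H_i=\{l^*(2^{-i})<l\le l^*(2^{-i-1})\},\qquad \Omega^i=\Omega\cap(\R\times H_i),
\]
and $\omega_i=2^{-i}l^*(2^{-i-1})$. Then $|H_i|\le2^{-i}$, $|\Omega^i|\le\omega_i$ and $\sum_i\omega_i\ls|\Omega|$. Write $g_k=\sum_{i,j}g_{k,i,j}$, where $g_{k,i,j}$ is formed from the products $Ef_{\tau\cap\Omega^i}Ef_{\tau'\cap\Omega^j}$.

For fixed $k$ and $t$, these products have spectra in the squares $\tau+\tau'$, whose doubles overlap boundedly. Hence their sum satisfies $\|\sum\cdot\|_s^s\ls\sum\|\cdot\|_s^s$ for $1\le s\le2$; see \cite[Lemma 6.1]{TVV}. As $2s-2\geq1$, \eqref{pair} yields
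\[
\|g_{k,i,j}\|_s\ls(\omega_i+\omega_j)^{2-2/s},\qquad 11/6<s\le2.
\]
We also have
\[
\|g_{k,i,j}\|_2^2\ls2^{-\max(|k-i|,|k-j|)}\omega_i\omega_j.
\]
Indeed, if $i\geq k$, use \eqref{L2b} with $d\simeq2^{-k}$ and $H=H_i$. If $i<k$, use it with $|H|=2^{-k}$ and note that $|\tau\cap\Omega^i|\le2^{i-k}\omega_i$. The same applies to $j$. Interpolating and summing in $i,j$, we find for each $11/6<s<2$ some $c>0$ such that
\begin{equation}\label{onescale}
\|g_k\|_s\ls\nu_k^{2-2/s},\qquad \nu_k=\sum_i2^{-c|k-i|}\omega_i,\qquad\sum_k\nu_k\ls|\Omega|.
\end{equation}

\subsubsection*{Step 3. All scales}
Let $(\tau,\tau')$ and $(\upsilon,\upsilon')$ be pairs at scales $2^{-k}\geq2^{-n}$. One of $\tau,\tau'$, say $\tau$, has $\ell^\infty$ distance at least $49\cdot2^{-k}$ from $\upsilon$. By \eqref{L2b}, possibly with $\xi$ and $\eta$ exchanged,
\[
\|Ef_\tau Ef_\upsilon\|_2^2\ls2^{k-n}|\Omega\cap\tau||\Omega\cap\upsilon|.
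\]
Bound $\|Ef_{\tau'}Ef_{\upsilon'}\|_2$ by the Stein--Tomas theorem, and sum over the pairs. This gives $\int|g_kg_n|\ls2^{-|k-n|/2}|\Omega|^2$.

Write $s=(1-\theta)s_1+2\theta$, with $11/6<s_1<s$ so close to $s$ that $\gamma=2(s_1-1)(1-\theta)\geq1$. Since $s\le2$, H\"older's inequality and \eqref{onescale} at $s_1$ give
\[
\Big\|\sum_kg_k\Big\|_s^s\le\sum_{k,n}\int|g_kg_n|^{s/2}
\ls|\Omega|^{2\theta}\sum_{k,n}2^{-\theta|k-n|/2}(\nu_k\nu_n)^{\gamma/2}\ls|\Omega|^{2\theta+\gamma}.
\]
As $2\theta+\gamma=2s-2$, this is \eqref{goal}. \qed

\subsection*{Proof of Corollary \ref{rough}}
By approximation and Fatou's lemma, it suffices to consider $g\in C_c^\infty$ and bounded, compactly supported $f$. Suppose that $\|Ef_k\|_p>k\|f_k\|_q$ for the phases $\xi\eta+g_k(\eta)$. On the end-line, the ratio of these norms is unchanged when $g_k,f_k$ are replaced by
\[
\tilde g_k(\eta)=a_kb_k\,g_k\Big(\frac{\eta-\eta_k}{b_k}\Big),\qquad
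\tilde f_k(\xi,\eta)=f_k\Big(\frac{\xi}{a_k},\frac{\eta-\eta_k}{b_k}\Big).
\]
Choose $\eta_k$ and $b_k>0$ so that the $\eta$-supports of $\tilde g_k$ and $\tilde f_k$ lie in $(2^{-k-1},2^{-k})$. Then take $a_k>0$ so small that $\|\tilde g_k\|_{C^k}\le2^{-k}$ and $\tilde f_k$ is supported in $[-1,1]^2$. The smooth phase $\xi\eta+\sum_k\tilde g_k(\eta)$ has Hessian determinant $-1$ and contradicts Theorem \ref{main}. \qed

\section{Parallelograms and ambiguity functions}

From now on $(h,Q_1,Q_2)$ is a standard triple, and all constants are uniform over such triples. We write $a(\zeta)=\partial_\xi h(\zeta)=\eta+\partial_\xi\rho(\zeta)$.

\subsection{Parallelograms}
Let $\zeta_j\in2Q_j$ and $|b|\le2$. Since $\partial_\sigma\Phi=\eta_1-\eta_2+O(\epsilon_0)$, the equation $\Phi=0$ has a unique solution $z(b)=(\sigma,b)$. It satisfies $z(0)=0$ and, as a function of all variables,
\begin{equation}\label{sigma}
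\sigma=-b\,\frac{\xi_2-\xi_1}{\eta_2-\eta_1}+O_{C^5}(\epsilon_0).
\end{equation}
For fixed $\eta_1,\eta_2$ and $P=(\xi_1,\xi_2)$, put $\pi_b(P)=\xi_1+\sigma$.

\begin{lem}\label{trans}
For $P\neq P'$ and $\delta>0$,
\[
|\{b\in[-2,2]:|\pi_b(P)-\pi_b(P')|\le\delta\}|\ls\delta/|P-P'|.
\]
\end{lem}

\begin{proof}
Let $(e_1,e_2)=(P-P')/|P-P'|$. By \eqref{sigma},
\[
\frac{\pi_b(P)-\pi_b(P')}{|P-P'|}=e_1-b\,\frac{e_2-e_1}{\eta_2-\eta_1}+O_{C^1}(\epsilon_0).
\]
If this has modulus at most $1/10$ for some $b$, then $|e_2-e_1|\geq1/2$. Its derivative in $b$ then has modulus $\gtrsim1$ on all of $[-2,2]$.
\end{proof}

\subsection{Ambiguity functions}
The ambiguity function of $G:\R\to\mathbb C$ is
\[
\cA_G(u,x)=\int G(X+x)\overline{G(X)}e(-uX)\,dX.
\]
Put $P_G=|\cA_G|^2$. Clearly $|\cA_G|\le\|G\|_2^2$, and Plancherel's theorem gives
\begin{equation}\label{marg}
\int P_G\,du\le\|G\|_\infty^2\|G\|_2^2,\quad
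\int P_G\,dx\le\|\widehat G\|_\infty^2\|G\|_2^2,\quad
\iint P_G=\|G\|_2^4.
\end{equation}

\begin{lem}\label{cs}
Let $G_1,\dots,G_4$ be integrable and band-limited. Suppose that $|a_4-a_1|,|a_2-a_3|\gtrsim1$. For $\gamma,\gamma'\in\R$ put
\[
\Lambda=\iint G_1(x+a_1t)\overline{G_2(x+a_2t)G_3(x+a_3t)}G_4(x+a_4t)\,e(\gamma x+\gamma't)\,dxdt.
\]
Then $|\Lambda|\ls\prod_j\|G_j\|_2$, and
\begin{equation}\label{tri}
|\Lambda|^2\ls\|G_3\|_2^2\int_{\R^2}|\cA_{G_1}(Mw)|\,|\cA_{G_2}(w)|\,|\cA_{G_4}(M'w)|\,dw,
\end{equation}
where $w=(u,x)$ and
\begin{equation}\label{MM}
M=\operatorname{diag}\Big(\frac{a_4-a_2}{a_4-a_1},\frac{a_1-a_3}{a_2-a_3}\Big),\quad
M'=\operatorname{diag}\Big(\frac{a_2-a_1}{a_4-a_1},\frac{a_4-a_3}{a_2-a_3}\Big).
\end{equation}
\end{lem}

\begin{proof}
For the first bound, apply Cauchy--Schwarz to $G_1G_4$ and $G_2G_3$. For the second, put $X=x+a_3t$ and $c_j=a_j-a_3$. Apply Cauchy--Schwarz in $X$ and expand the square, calling $x$ the difference of the two times. This gives
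\[
|\Lambda|^2\le\|G_3\|_2^2\int\Big|\iint\varphi_1(X+c_1t)\overline{\varphi_2(X+c_2t)}\varphi_4(X+c_4t)\,dXdt\Big|\,dx,
\]
where $\varphi_j(X)=G_j(X+c_jx)\overline{G_j(X)}$. By Fourier inversion, the inner integral is
\[
\frac1{|a_4-a_1|}\int\widehat\varphi_1\Big(\frac{a_4-a_2}{a_4-a_1}u\Big)\overline{\widehat\varphi_2(u)}\,\widehat\varphi_4\Big(\frac{a_2-a_1}{a_4-a_1}u\Big)\,du.
\]
Finally $\widehat\varphi_j(u)=\cA_{G_j}(u,c_jx)$, and we replace $x$ by $x/c_2$.
\end{proof}

\begin{lem}\label{curve}
Let $M_\theta=\operatorname{diag}(\pm e^{\Gamma_1(\theta)},\pm e^{\Gamma_2(\theta)})$, with fixed signs, for $\theta$ in an interval $J$. Suppose that $\Gamma$ is $C^2$ and that, with $\mathfrak s=\Gamma_2'/\Gamma_1'$,
\[
|\Gamma_1'|\simeq A,\qquad A|J|\ls1,\qquad|\mathfrak s|\simeq1,\qquad|\mathfrak s'|\simeq B.
\]
Let $P\geq0$ satisfy $\int P\,du\le D_1$ and $\int P\,dx\le D_2$. Then for $w=(u,x)$ with $ux\ne0$ and $0<r<1/2$,
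\[
\iint_{J^2}P(M_{\theta'}M_\theta^{-1}w)\,d\theta d\theta'\ls\frac1{AB}\Big(r\|P\|_\infty+\min\Big(\frac{D_1}{|u|},\frac{D_2}{|x|}\Big)\log\frac1r\Big).
\]
\end{lem}

\begin{proof}
The curve $\Gamma$ is the graph of a strictly convex or concave function. So the map $(\theta,\theta')\mapsto y=\Gamma(\theta')-\Gamma(\theta)$ is injective off the diagonal. Its Jacobian has size $A^2B|\theta-\theta'|\simeq AB|y|$. The left side is therefore
\[
\ls\frac1{AB}\int_{|y|\ls1}P(e^{y_1}u,e^{y_2}x)\,\frac{dy}{|y|}.
\]
The disc $|y|\le r$ contributes $O(r\|P\|_\infty)$ to this integral. Outside it, use $|y|\geq\max(|y_2|,r)$ and integrate first in $y_1$ to get $O(D_1|u|^{-1}\log(1/r))$. The other bound is symmetric.
\end{proof}

\section{Basic setup: profiles and the model operator}

Fix a small $\epsilon>0$, let $N$ be large, and put $\Theta=\lceil N^{200}\rceil$. Implicit constants, and the exponents in expressions $N^{O(1)}$, may depend on $\epsilon$. They do not depend on $C_\epsilon$, which is chosen last. Thus $N^{O(1)}\omega$ is smaller than any prescribed negative power of $N$. We write $A\lessapprox B$ for $A\ls(\log N)^{O(1)}B$.

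Let $W$ and $R$ satisfy $1\le W/\omega\le N^{O(1)}$ and $1\le R\le N^{O(1)}$. A \emph{profile family} $G$ over $Q_j$ assigns, measurably, to each $\eta$ in the $\eta$-side of $Q_j$:
\begin{itemize}
\item at most $N^{20}$ points $\zeta_\ell=(\xi_\ell,\eta)\in2Q_j$, which are $\Theta W$-separated;
\item functions $G_\ell$ with $\widehat G_\ell$ supported in $[-2W/\omega,2W/\omega]$, such that
\[
|G_\ell(X)|\ls N^2(1+|X|/R)^{-10},\qquad\sum_{\ell\text{ over }\eta}\|G_\ell\|_2^2\ls N^2.
\]
\end{itemize}
Its \emph{mass} is $\int\sum_\ell\|G_\ell\|_2^2\,d\eta$. With $a_\ell=a(\zeta_\ell)$, the model operator is
\[
\cU G(x,y,t)=\int e(y\eta)\sum_{\ell\text{ over }\eta}e\Big(\frac{x\xi_\ell+th(\zeta_\ell)}{\omega}\Big)G_\ell(x+a_\ell t)\,d\eta .
\]

\subsection{Profiles of small amplitude}
The next proposition is the main estimate of the paper.

\begin{prop}\label{low}
Let $G^1,G^2$ be profile families over $Q_1,Q_2$, in either order, with masses $\ls m\ls1$. Suppose that $\|G^1_\ell\|_\infty\ls\kappa\ls1$ and $\|\widehat{G^2_\ell}\|_\infty\ls1$ for all $\ell$. Then
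\[
\|\cU G^1\,\cU G^2\|_2^2\lessapprox\kappa^{1/2}m^{3/2}+N^{-10}.
\]
\end{prop}

\begin{proof}
The two orders are treated identically. By Plancherel's theorem in $y$, the left side equals
\begin{equation}\label{expand}
\iiint\sum\Lambda(\ell_1,\ell_2,\ell_3,\ell_4)\,d\eta_1d\eta_2db.
\end{equation}
Here $\ell_1,\ell_3$ are labels of $G^1$ over $\eta_1,\eta_1+b$, and $\ell_2,\ell_4$ are labels of $G^2$ over $\eta_2,\eta_2+b$. Each $\Lambda$ is a form as in Lemma \ref{cs}. We abbreviate $\zeta_{\ell_j}$, $a_{\ell_j}$, $G_{\ell_j}$, $\cA_{G_{\ell_j}}$, $P_{G_{\ell_j}}$ to $\zeta_j$, $a_j$, $G_j$, $\cA_j$, $P_j$. The sum has at most $N^{80}$ terms, each of size $O(N^4)$.

\subsubsection*{Step 1. Preliminary reductions}
The labels of $G^2$ with $\|G_\ell\|_2^2\le N^{-100}$ contribute $O(N^{-18})$. By the triangle inequality over $O(\log N)$ classes, we may assume that $\|G_\ell\|_2^2\simeq v$ for all labels of $G^2$, where $N^{-100}\le v\ls N^2$. Then
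\begin{equation}\label{count}
\int\#\{\text{labels of $G^2$ over }\eta\}\,d\eta\ls m/v.
\end{equation}

The factor of $\Lambda$ with label $\ell$ has $(x,t)$-spectrum within $O(W/\omega)$ of $(\xi_\ell,h(\zeta_\ell))/\omega$. So $\Lambda$ vanishes unless
\begin{equation}\label{res}
\xi_1-\xi_2-\xi_3+\xi_4=O(W),\quad h(\zeta_1)-h(\zeta_2)-h(\zeta_3)+h(\zeta_4)=O(W).
\end{equation}
Call such a quadruple \emph{resonant}. It satisfies
\begin{equation}\label{res2}
\zeta_3=\zeta_1+z(b)+O(W),\qquad\zeta_4=\zeta_2+z(b)+O(W).
\end{equation}
In particular $\ell_1,\ell_2,b$ determine $\ell_3$ and $\ell_4$.

For fixed $\eta_1,\eta_2$, discard all $|b|\le N^{-100}$. Discard also those $b$ for which two different pairs $(\ell_1,\ell_2)$ give values of $\pi_b(\xi_1,\xi_2)$ within $O(W)$ of each other. By Lemma \ref{trans}, the latter set has measure $O(N^{80}/\Theta)$. The discarded $b$ contribute $O(N^{-16})$ to \eqref{expand}. For the remaining $b$, each $\ell_3$ belongs to at most one resonant quadruple.

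Fix an interval $J=\pm[\beta,2\beta]\subset[-2,2]$ with $\beta\gtrsim N^{-100}$. By \eqref{tri} and Cauchy--Schwarz, first in the sum and then in the integral, the remaining $b\in J$ contribute $\ls(\beta m)^{1/2}\mathcal I^{1/2}$, where
\[
\mathcal I=\iiint_{b\in J}\sum_{\text{resonant}}\int|\cA_1(Mw)||\cA_2(w)||\cA_4(M'w)|\,dw\,d\eta_1d\eta_2db.
\]
It is therefore enough to prove that
\begin{equation}\label{I}
\mathcal I\lessapprox\beta^{-3/4}\kappa m^2+N^{-40}.
\end{equation}

Each $\cA_j$ is bounded and Lipschitz with constants $N^{O(1)}$. It is supported in $|u|\le4W/\omega$, and it is $O(N^4R(1+|x|/R)^{-10})$. Hence, for a large $A=A(\epsilon)$, we may restrict $w$ to
\[
\cD=\{N^{-A}\le|u|,|x|\le N^A\}
\]
at the cost of an error $O(N^{-200})$. On $\cD$ we may also change the entries of $M,M'$ by $O(W/\beta)$, because the resulting errors are $N^{O(1)}\omega$. In Steps 2 and 3 we omit additive errors that contribute $O(N^{-200})$. These include the terms $r\|P\|_\infty$ in Lemma \ref{curve}, where we take $r$ to be a large negative power of $N$.

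By Cauchy--Schwarz, the restricted integral is at most $(\mathcal I_1\mathcal I_2)^{1/2}$. Here $\mathcal I_1$ and $\mathcal I_2$ are defined like $\mathcal I$, with $w\in\cD$ and the respective integrands
\[
P_1(Mw)|\cA_2(w)||x|^{-1/2},\qquad P_4(M'w)|\cA_2(w)||x|^{1/2}.
\]

\subsubsection*{Step 2. The bound for $\mathcal I_1$}
Fix $\ell_1,\ell_2$ and let $b\in J$ vary. By \eqref{res2}, we may replace $a_3,a_4$ by $a(\zeta_1+z(b))$, $a(\zeta_2+z(b))$. Call the resulting matrix $M_b$. Since $z(0)=0$, both $a_3-a_1$ and $a_4-a_2$ now have the form $b(1+O_{C^2}(\epsilon_0))$. With $d=\eta_2-\eta_1$, the logarithms of the moduli of the entries of $M_b$ are
\[
\Gamma_1=\log\Big|\frac b{d+b}\Big|+O_{C^2}(\epsilon_0),\qquad\Gamma_2=\log\Big|\frac b{d-b}\Big|+O_{C^2}(\epsilon_0).
\]
Thus $|\Gamma_1'|\simeq\beta^{-1}$ and $\mathfrak s=(d+b)/(d-b)+O_{C^1}(\epsilon_0)$. Lemma \ref{curve} applies with $AB=\beta^{-1}$, and by \eqref{marg} we may take $D_1\simeq\kappa^2\|G_1\|_2^2$.

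Expand the square below and substitute $w\mapsto M_b^{-1}w$. Both entries of $M_b$ have size $\beta$, so the new variable lies in $\cD'=\{N^{-O(1)}\le|u|,|x|\le N^{O(1)}\}$. We obtain
\[
\int_{\cD}\Big(\int_JP_1(M_bw)\,db\Big)^2\frac{|u|}{|x|}\,dw
\lessapprox\beta^{-2}\int_{\cD'}P_1(w)\frac{|u|}{|x|}\cdot\frac{\beta D_1}{|u|}\,dw\lessapprox\beta^{-1}D_1^2.
\]
By \eqref{marg} we also have $\int_\cD P_2/|u|\lessapprox v$. So, by Cauchy--Schwarz in $w$, the pair $\ell_1,\ell_2$ contributes $\lessapprox\beta^{-1/2}\kappa^2\|G_1\|_2^2v^{1/2}$. Summing with \eqref{count},
\begin{equation}\label{I1}
\mathcal I_1\lessapprox\beta^{-1/2}\kappa^2m^2v^{-1/2}.
\end{equation}

\subsubsection*{Step 3. The bound for $\mathcal I_2$}
Now fix $\ell_2,\ell_4$ and let $\theta=\eta_1$ vary. Put $z=\zeta_4-\zeta_2=(\sigma,b)$. By \eqref{sigma} and \eqref{res2}, only pairs with $|\sigma|\le5|b|$ occur. As a function of $\zeta=(\xi,\eta)\in\R^2$,
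\[
b^{-1}\Phi(\zeta,\zeta_2,z)=\xi-\xi_2+\frac\sigma b(\eta-\eta_2)+O_{C^5}(\epsilon_0).
\]
Its zero set is a curve $\zeta(\theta)=(\xi(\theta),\theta)$ with bounded derivatives. By \eqref{res}, a resonant quadruple has
\[
\zeta_1=\zeta(\eta_1)+O(W/\beta),\qquad\zeta_3=\zeta(\eta_1)+z+O(W/\beta).
\]
Since $W/\beta\ll\Theta W$, there is at most one such quadruple for each $\eta_1$.

Replace $a_1,a_3$ by $a(\zeta(\theta))$, $a(\zeta(\theta)+z)$, and call the resulting matrix $M'_\theta$. Then
\[
a_1=\theta+O_{C^2}(\epsilon_0),\qquad \Delta:=a_3-a_1=b(1+O_{C^2}(\epsilon_0)),
\]
while $a_2,a_4$ are constant and $|a_4-a_2|\simeq\beta$. From \eqref{MM} we compute
\[
\Gamma_1'=-\frac{(a_4-a_2)\,a_1'}{(a_2-a_1)(a_4-a_1)},\qquad
\mathfrak s=-\frac{a_3'}{a_1'}\Big(1+\frac\Delta{a_2-a_3}\Big)\Big(1+\frac\Delta{a_4-a_3}\Big).
\]
The derivative of $a_3'/a_1'$ is $O(\epsilon_0\beta)$. The derivatives of the two brackets have size $\beta$ and the sign of $b$. Hence $|\Gamma_1'|\simeq|\mathfrak s'|\simeq\beta$. Lemma \ref{curve} applies with $AB=\beta^2$ and $D_2\simeq v$. The entries of $M'_\theta$ have size $1$, so
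\[
\int_\cD\Big(\int P_4(M'_\theta w)\,d\theta\Big)^2|x|\,dw\lessapprox\beta^{-2}v\int P_4\ls\beta^{-2}v^3.
\]
As $\|\cA_2\|_2\simeq v$, the pair $\ell_2,\ell_4$ contributes $\lessapprox\beta^{-1}v^{5/2}$. By \eqref{count},
\begin{equation}\label{I2}
\mathcal I_2\lessapprox\beta^{-1}m^2v^{1/2}.
\end{equation}
The right sides of \eqref{I1} and \eqref{I2} are $O(N^{101})$. Restoring the omitted errors and multiplying, we obtain \eqref{I}.
\end{proof}

\subsection{General profiles}

\begin{prop}\label{model}
Let $G^1,G^2$ be profile families over $Q_1,Q_2$ with masses at most $m\ls1$. Suppose that every $\widehat{G^j_\ell}$ is $O(1)$ and supported in $[-W/\omega,W/\omega]$. Then for $N^{-2}\le\lambda\le1$,
\[
|\{|\cU G^1\,\cU G^2|>\lambda\}|\lessapprox\lambda^{-11/6}m^{5/3}+N^{-6}.
\]
\end{prop}

\begin{proof}
We may assume $m>0$. Put $\kappa=(\lambda m)^{1/3}$ and $\mu=\kappa^{3/2}m^{-1/2}$. Let $\psi$ be an $L^1$-normalized dilate of a fixed Schwartz function, with $\widehat\psi=1$ on $[-W/\omega,W/\omega]$ and $\widehat\psi=0$ off its double. Split every profile as
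\[
G_\ell=\psi*(G_\ell1_{|G_\ell|\le\kappa})+\psi*(G_\ell1_{|G_\ell|>\kappa})=:G_\ell^{\rm lo}+G_\ell^{\rm hi}.
\]
The low parts form profile families of mass $\ls m$ and amplitude $\ls\kappa$. The high parts satisfy $\|G_\ell^{\rm hi}\|_1\ls\kappa^{-1}\|G_\ell\|_2^2$. Define
\[
H_j(x,t)=\int\sum_\ell|G^{j,\rm hi}_\ell(x+a_\ell t)|\,d\eta,\qquad S_j(x,t)=\|\cU G^j(x,\cdot,t)\|_{L^2_y},
\]
so that $|\cU G^{j,\rm hi}|\le H_j$.

Let $a$ be the slope of a label of $G^1$. On the line $x=X-at$, the term of $\cU G^2$ with label $\ell$ has $t$-spectrum within $O(W/\omega)$ of $(h(\zeta_\ell)-a\xi_\ell)/\omega$. Since $|\partial_\xi h-a|\simeq1$ on $2Q_2$, these spectra are disjoint for distinct labels over the same $\eta$. Therefore $\int S_2(X-at,t)^2\,dt\ls m$. This and the symmetric statement give
\begin{equation}\label{kato}
\iint H_1S_2^2+\iint H_2S_1^2\ls m^2/\kappa.
\end{equation}

Let $\mathcal R=\{H_1>\mu,\ H_2>\mu\}$. By Cauchy--Schwarz and \eqref{kato},
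\[
\int_{\mathcal R}\int|\cU G^1\,\cU G^2|\,dy\,dxdt\le\int_{\mathcal R}S_1S_2\ls\frac{m^2}{\kappa\mu}=m^{5/2}\kappa^{-5/2}.
\]
On $\{H_1\le\mu\}$, Proposition \ref{low} and \eqref{kato} give
\begin{align*}
\int_{H_1\le\mu}\int|\cU G^1\,\cU G^2|^2\,dy\,dxdt
&\ls\|\cU G^{1,\rm lo}\,\cU G^2\|_2^2+\mu\iint H_1S_2^2\\
&\lessapprox\kappa^{1/2}m^{3/2}+N^{-10}.
\end{align*}
The same holds on $\{H_2\le\mu\}$. By Chebyshev's inequality, the level set has measure
\[
\lessapprox\lambda^{-1}m^{5/2}\kappa^{-5/2}+\lambda^{-2}\kappa^{1/2}m^{3/2}+N^{-6}.
\]
Each of the first two terms equals $\lambda^{-11/6}m^{5/3}$.
\end{proof}

\section{Proof of Theorem \ref{thin}}

Let $Y$ be the set in \eqref{level}. Lemma \ref{L2} gives $|Y|\ls N^2\omega^{-2}$, so we may assume that $N$ is large. We call a part of $Ef_1Ef_2$ \emph{negligible} if its $L^2$ norm is $O(\omega/N)$. Such a part exceeds a fixed multiple of $\omega^2/N$ only on a set of measure $O(\omega^{-2})$.

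We will separate both physical space and the fibers by the following lemma. Put $L=\lceil50/\epsilon\rceil$.

\begin{lem}\label{gap}
Let $\mathcal X$ be a collection of at most $N^{20}$ cubes from the grid of side $r$ in $\R$ or $\R^2$. For each cube one can declare all but $20/\epsilon$ of the indices $0\le j<L$ to be \emph{good}, in such a way that the following holds. For each $j$, the cubes for which $j$ is good split into $O(N^\epsilon)$ families, each covered by grid cubes of side $\Theta^jr$ at mutual distance at least $\Theta^{j+1}r$.
\end{lem}

\begin{proof}
For a member of $\mathcal X$, let $n_j$ be the number of members in its ancestor of side $\Theta^jr$. Call $j$ good if $n_{j+1}\le N^\epsilon n_j$. Since $1\le n_0\le\dots\le n_L\le N^{20}$, at most $20/\epsilon$ indices fail. Each cube of side $\Theta^{j+1}r$ has at most $N^\epsilon$ children containing a member for which $j$ is good. Give these children different colors, and also sort the larger cubes by the parity of their grid coordinates.
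\end{proof}

\subsection{Localizing the level set}
Tile the $(x,t)$-plane by squares $S$ of side $T_0=N^2/\omega$, and identify each with the column of points $(x,y,t)$ above it. Let $Y'$ be the part of $Y$ over the squares with $|Y\cap S|\le|Y|/N$.

Suppose that $|Y'|\geq|Y|/2$. Then for some $j$, the set $Z=Y'\cap\{|Ef_j|>\omega N^{-1/2}\}$ has measure at least $|Y|/4$. Pair $Ef_j$ with a function $\phi$ of modulus $1_Z$, apply Cauchy--Schwarz, and expand $\|E^*\phi\|_2^2$ with a smooth frequency cutoff. For equal or adjacent squares use the Stein--Tomas theorem. For the others use the stationary phase bound $O(|(x,y,t)|^{-1})$ for the kernel. This gives
\[
\frac{\omega^2}N|Y|^2\ls\omega\Big(\sum_S|Z\cap S|^{3/2}+\frac{|Y|^2}{T_0}\Big)\le\omega N^{-1/2}|Y|^{3/2}+\frac{\omega^2}{N^2}|Y|^2.
\]
Hence $|Y|\ls N\omega^{-2}$, and we are done.

Otherwise half of $Y$ lies over at most $N$ squares. By Lemma \ref{gap}, and at the cost of a factor $O(N^\epsilon)$, it suffices to bound the part of $Y$ over squares $S_1,\dots,S_n$, $n\le N$, of side $T$ and mutual distance at least $\Theta T$. Here $T_0\le T\le N^{O(1)}/\omega$. Let $(x_i,t_i)$ be their centers, and $d_{ik}$ the distances between the centers.

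\subsection{Pruning the frequency sets}
We remove three parts from each $\Omega_j$.

\subsubsection*{Long fibers}
The $\eta$ whose fibers have measure greater than $N^2\omega$ form a set of measure at most $N^{-2}$. Their contribution is negligible by \eqref{L2b}. So we may assume that all fibers have measure at most $N^2\omega$.

\subsubsection*{Light intervals}
Cut each fiber by the grid of side $W_0=N^{12}\omega$. Call an interval \emph{light} if it meets the fiber in measure at most $N^{-18}\omega$. Suppose that $\Omega_1$ or $\Omega_2$ has only light intervals. Fix $\eta_1,\eta_2$, let $A_1,A_2$ be the fibers over them, and let $\nu_b$ be the density of the push-forward of $1_{A_1\times A_2}$ under $\pi_b$. By Fatou's lemma and Lemma \ref{trans},
\begin{align*}
\int_{-2}^2\|\nu_b\|_2^2\,db
&\ls\liminf_{\delta\to0}\frac1\delta\iint_{(A_1\times A_2)^2}|\{b:|\pi_b(P)-\pi_b(P')|\le\delta\}|\,dPdP'\\
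&\ls\iint_{(A_1\times A_2)^2}\frac{dPdP'}{|P-P'|}.
\end{align*}
For fixed $P$, the $P'$ within distance $W_0$ form a set of measure $O(N^{-16}\omega^2)$, so they contribute $O(N^{-8}\omega)$. The other $P'$ contribute at most $N^4\omega^2/W_0=N^{-8}\omega$. The double integral is thus $O(N^{-4}\omega^3)$. By \eqref{L2a} and Cauchy--Schwarz,
\[
\|Ef_1Ef_2\|_2^2\ls\sup_{\eta_1,\eta_2}\iint1_{\Omega_1}(\xi,\eta_1+b)\,\nu_b(\xi)\,d\xi db\ls\omega^{1/2}(N^{-4}\omega^3)^{1/2}=N^{-2}\omega^2.
\]
So the light intervals are negligible. After removing them, each fiber meets at most $N^{20}$ intervals of the grid.

\subsubsection*{Slopes joining two squares}
Let $V$ be the set of $|a|\le400$ such that
\[
|x_i-x_k+a(t_i-t_k)|\le2N^{-4}d_{ik}
\]
for some $i\neq k$. Each pair contributes an interval of length $O(N^{-4})$, so $|V|\ls N^{-2}$. The maps $b\mapsto a(\zeta_j+z(b))$ have derivative $1+O(\epsilon_0)$. By \eqref{L2a}, the points of $\Omega_j$ with $a(\zeta)\in V$ are negligible, and we remove them.

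\medskip
Now apply Lemma \ref{gap} to the intervals in each fiber. Split each $f_j$ into $O(1)$ parts according to the set of good indices. Any part of $f_1$ and any part of $f_2$ share a good index, because $L>40/\epsilon$. Splitting further by the families of that index, we write $Ef_1Ef_2$ as a sum of $O(N^{2\epsilon})$ products.

Fix one product, and call its data $f_1,f_2$ again. There is $W$, with $W_0\le W\le N^{O(1)}\omega$, such that every fiber of either support is covered by at most $N^{20}$ intervals $I_\ell$ of length $W$ at mutual distance at least $\Theta W$. We keep only the intervals that meet the support. With $\lambda=N^{-1-3\epsilon}$, it remains to prove that
\begin{equation}\label{remain}
\sum_{i=1}^n\big|\{|Ef_1Ef_2|>2\lambda\omega^2\}\cap S_i\big|\lessapprox\lambda^{-11/6}\omega^{-2}.
\end{equation}

\subsection{Passing to the model operator}
Let $\chi$ be a Schwartz function with $\chi(0)=1$ and $\widehat\chi$ supported in $[-1,1]$. Put $T'=N^2T$ and $R=\omega T'$. Let $\xi_\ell$ be the center of an interval $I_\ell$ over $\eta$. For $f=f_j$ define
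\[
G^{j,i}_\ell(X)=\frac{\chi(X/R)}\omega\int_{I_\ell}f(\xi,\eta)\,e\big(x_i\xi+t_ih(\xi,\eta)\big)\,e\Big(\frac{(\xi-\xi_\ell)X}\omega\Big)\,d\xi.
\]
The Fourier transform of $G^{j,i}_\ell$ is $O(1)$ and supported in $[-W/\omega,W/\omega]$. Moreover $\|G^{j,i}_\ell\|_2^2\ls\omega^{-1}\|f(\cdot,\eta)\|_{L^2(I_\ell)}^2$ and $|G^{j,i}_\ell(X)|\le N^2|\chi(X/R)|$. So these are profile families of the kind required in Proposition \ref{model}.

For $|x|,|t|\le T$ and $\xi\in I_\ell$ we have
\[
th(\xi,\eta)=th(\zeta_\ell)+ta_\ell(\xi-\xi_\ell)+O(TW^2),\qquad\chi\Big(\frac{x+a_\ell t}{T'}\Big)=1+O(N^{-2}).
\]
Since $TW^2\le N^{O(1)}\omega\le N^{-2}$ and $\|f_j\|_1\le\omega$, it follows that
\begin{equation}\label{approx}
Ef_j(x_i+x,y,t_i+t)=\omega\,\cU G^{j,i}(\omega x,y,\omega t)+O(N^{-2}\omega).
\end{equation}

Let $m_i$ be the sum of the masses of $G^{1,i}$ and $G^{2,i}$. We claim that
\begin{equation}\label{bessel}
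\sum_im_i\ls1.
\end{equation}
Fix a label $\ell$. Let $\psi_\ell$ be a bump function equal to $1$ on $I_\ell$ and supported in $2I_\ell$. Define operators on $L^2(\R)$ by
\[
B_ig(x)=\chi\Big(\frac{x-x_i}{T'}\Big)\int\psi_\ell(\xi)g(\xi)\,e(x\xi+t_ih(\xi,\eta))\,d\xi.
\]
Then $\|B_i\|\ls1$ and $\|G^{j,i}_\ell\|_2^2=\omega^{-1}\|B_i(f_j(\cdot,\eta)1_{I_\ell})\|_2^2$. For $i\neq k$, the kernel of $B_iB_k^*$ is
\[
\chi\Big(\frac{x-x_i}{T'}\Big)\overline{\chi\Big(\frac{x'-x_k}{T'}\Big)}\int\psi_\ell^2\,e\big((x-x')\xi+(t_i-t_k)h(\xi,\eta)\big)\,d\xi.
\]
The parts where $|x-x_i|$ or $|x'-x_k|$ exceeds $N^{-4}d_{ik}/4$ have operator norm $O(N^4T'/d_{ik})$, by the decay of $\chi$.

On the rest, the derivative of the phase has modulus at least $N^{-4}d_{ik}/2$. This is because $I_\ell$ contains a point with slope outside $V$, and $W\ll N^{-4}$. The second derivative is $O(d_{ik})$. One integration by parts bounds the integral by $O(N^4/d_{ik})$, so the Hilbert--Schmidt norm is $O(N^4T'/d_{ik})$.

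Thus $\|B_iB_k^*\|\ls N^6/\Theta\le N^{-1}$ for $i\ne k$. Since $n\le N$, Schur's test gives $\sum_i\|B_ig\|_2^2\ls\|g\|_2^2$. Summing in $\ell$ and integrating in $\eta$ proves \eqref{bessel}.

Finally, \eqref{approx}, Proposition \ref{model} and \eqref{bessel} bound the left side of \eqref{remain} by
\begin{align*}
\omega^{-2}\sum_{i=1}^n|\{|\cU G^{1,i}\,\cU G^{2,i}|>\lambda\}|
&\lessapprox\omega^{-2}\sum_{i=1}^n\big(\lambda^{-11/6}m_i^{5/3}+N^{-6}\big)\\
&\ls\lambda^{-11/6}\omega^{-2}.
\end{align*}
Collecting the losses, $|Y|\ls N^{11/6+10\epsilon}\omega^{-2}$. As $\epsilon$ is arbitrary, Theorem \ref{thin} follows. \qed

\end{document}
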